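\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Differentiation Evens Out Zeros in Every Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real entire function of any finite order, almost all of whose zeros approach the real axis in angle. We show that if $|f|$ is substantially smaller on the axis than beside it, then the normalized $n$th derivative tends to the cosine function along a set of $n$ of density one. No evenness or regular variation is assumed. There are no exceptional $n$ if all the zeros approach the axis and either the order is less than~$4$ or the zeros are regularly distributed. In particular, the cosine universality conjectured by Farmer and Rhoades persists beyond order~$2$ and in the presence of non-real zeros. We also show that the exceptional set cannot be removed in general, even when the zeros are real.
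\end{abstract}

\maketitle

\section{Introduction}

When a real entire function is differentiated many times, its graph near the origin often comes to resemble that of the cosine. Farmer and Rhoades \cite[Theorem~2.4.1]{FR} asserted this for functions of order~1 whose zeros are real and have the same positive density on the two half-lines. They conjectured it for other sufficiently nice counting functions, and suggested \cite[\S5.3]{FR} that zeros near the axis should do as well as zeros on it. Here we prove a theorem of this kind for every finite order, with zeros that need only approach the axis in angle.

The argument in \cite{FR} has a gap, as Pemantle and Subramanian \cite{PS} pointed out when they treated zeros forming a Poisson process. Ki \cite{Ki} proved the cosine limit for the Riemann $\Xi$-function, and Gunns and Hughes \cite{GH} extended this to the extended Selberg class. Shen \cite{Sh} had earlier obtained equal spacing for a class of functions of exponential type, and Berry \cite{Be} described the phenomenon through many examples. The most general result we know is due to Campbell, O'Rourke and Renfrew \cite{COR}. It covers even functions of order less than~2 with only real zeros and a regularly varying counting function. Those authors see no reason to expect equal spacing beyond order~2, where differentiation creates non-real zeros \cite{BE}.

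\subsection{Where the oscillation comes from}
In Cauchy's integral for $f^{(n)}(x)$, a saddle point $w$ contributes roughly a multiple of $e^{nx/w}$. One conjugate pair of saddle points therefore produces an exponential times a cosine. A function of order between $2p$ and $2p+2$ has $p+1$ pairs, and their contributions may be equally large at $x=0$. However, they usually grow at different rates in $x$. A slowly increasing number of wavelengths away from the origin, only one pair is visible.

Non-real zeros cause a different problem, since they can sit on a saddle point and cancel its contribution. We regard that contribution as an analytic function of $n$, and show that it has few zeros when $f$ has few zeros nearby. For most integers $n$ it then behaves as though it had none.

Several of our tools are borrowed. Limits of rescaled subharmonic functions are Azarin's \cite{Az}. The use of a function with positive imaginary part to describe $f'/f$ goes back to Levin and Ostrovskii \cite{LO}. Its rescaled form \eqref{pick} was combined with the saddle point method by Bergweiler and Eremenko \cite{BE}, for functions with finitely many non-real zeros. Our growth estimate is in the spirit of \cite{EFH}, and the passage from Taylor coefficients to a cosine follows \cite{PS}. Interpolating coefficients by an analytic function is a classical device from the theory around Fabry's theorem.

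The results are stated in Section~\ref{results}. In Section~\ref{ridges} we locate the saddle points, and in Section~\ref{few} we deal with the non-real zeros. Section~\ref{proof} completes the proof and shows what can go wrong.

\section{The zeros need only be near the line}\label{results}

\subsection{Entire functions of finite order}
Throughout, $f$ is a transcendental entire function of finite order $\rho$ which is real on the real axis. Let $M(r)$ be its maximum modulus and put $V(r)=\log M(r)$. Let $n(r)$ count the zeros in $|z|\le r$, and let $n_\pm(r)$ count those among them with $\pm\Re z>0$.

Consider the number of zeros with $|z|\le r$ and $|\Im z|\ge\delta|z|$. We say that \emph{almost all zeros are near the axis} if this number is $o(n(r))+O(1)$ for every $\delta>0$. We say that \emph{all zeros are near the axis} if it is $O(1)$ for every $\delta>0$.

We say that $f$ \emph{dips at the axis} if there is $c>0$ such that
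\begin{equation}\label{dip}
\log|f(x)|\le \max_{|\theta|\le\pi/(\rho+1)}\log|f(xe^{i\theta})|-c\,V(|x|)
\end{equation}
for all real $x$ with $|x|$ large. This is usually easy to check.

\begin{proposition}\label{check}
Suppose almost all zeros are near the axis. Then each of the following conditions implies \eqref{dip}.
\begin{enumerate}
\item[(i)] $\rho<2$, and $|f(x)|\le M(|x|)^{1-c}$ for some $c>0$ and all large real $|x|$.
\item[(ii)] $\log^+|f(x)|=o(V(|x|))$ on the real axis; for instance, $f$ is bounded there.
\item[(iii)] There is $c>0$ such that, for each $1<\lambda\le2$ and both signs, $n_\pm(\lambda r)-n_\pm(r)\ge c(\lambda-1)V(r)$ for all large $r$.
\end{enumerate}
\end{proposition}

We call the zeros \emph{regular} if $\rho>0$ and, for both signs,
\[
n_\pm(\lambda r)/n_\pm(r)\to\lambda^\rho\quad(\lambda>0),\qquad V(r)\ll n_\pm(r).
\]
Regular zeros satisfy (iii). If $\rho$ is not an integer, the second requirement follows from the first and $n_+\asymp n_-$, by the standard bound for canonical products \cite[Chapter~I]{Le}.

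\subsection{High derivatives}

\begin{theorem}\label{main}
Suppose almost all zeros of $f$ are near the axis and $f$ dips at the axis. Define $R_n$ by $V(R_n)=n$, and let $X_n\to\infty$ arbitrarily slowly. Then there are a set $S$ of positive integers of density~$1$ and real sequences $A_n,B_n,C_n,D_n$, with
\begin{equation}\label{sizes}
B_n=O(1),\qquad C_n\asymp R_n/n,\qquad |D_n|\le X_nC_n,
\end{equation}
such that
\begin{equation}\label{limit}
\lim_{n\to\infty,\ n\in S}A_ne^{B_nz}f^{(n)}(C_nz+D_n)=\cos z
\end{equation}
uniformly on compact subsets of $\C$. Furthermore:
\begin{enumerate}
\item[(a)] If $\rho<2$, we may take $|D_n|\le4C_n$.
\item[(b)] If all zeros are near the axis, and either $\rho<4$ or the zeros are regular, then $S$ may be taken to contain every $n$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{proof}. If $V(r)/r\to\infty$, which is automatic for $\rho>2$ by Lemma~\ref{growth}, then $C_n\to0$. A slow choice of $X_n$ then gives $D_n\to0$. Thus for non-integral $\rho>1$ we obtain the conjecture in the form stated in \cite{COR}, under hypotheses on the zeros alone.

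\begin{corollary}
Suppose $\rho$ is not an integer and all zeros are near the axis. If $n_+$ and $n_-$ are regularly varying of index $\rho$ and $n_+\asymp n_-$, then \eqref{limit} holds along all $n$. We may take $D_n/C_n$ bounded if $\rho<2$, and $D_n\to0$ if $\rho>1$.
\end{corollary}

In the setting of Farmer and Rhoades we recover their normalization.

\begin{corollary}\label{FRcor}
Suppose $f$ has exponential type, almost all its zeros are near the axis, and $n_+(r)\sim n_-(r)\sim\kappa r$ with $\kappa>0$. Then there are real $A_n$ and bounded real $B_n,D_n$ such that
\[
A_ne^{B_nz}f^{(n)}(\kappa^{-1}z+D_n)\to\cos\pi z
\]
locally uniformly, along a set of density~$1$. If all zeros are near the axis, this holds along all $n$.
\end{corollary}

Exponential type is not assumed in \cite{FR}, but Example~\ref{maximal} shows that it cannot simply be omitted.

By the Cartwright--Levinson theorem \cite[Chapter~V]{Le}, a real entire function of type $\pi\kappa>0$ which is bounded on the real axis has almost all zeros near the axis, and $n_\pm(r)\sim\kappa r$. So the density one statement holds for \emph{every} such function, with no assumption about its zeros.

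Parts (a) and (b) apply for all $n$ to the Airy function, to the $\Xi$-function (without the Riemann Hypothesis), and to the functions treated in \cite{COR}. For even $f$ with $\rho<2$ and even $n$, the proof allows $B_n=D_n=0$. When $\rho<2$, evaluating $g'^2-gg''$ at $z=-D_n/C_n$, where $g$ is the function on the left of \eqref{limit}, gives the Tur\'an inequality
\[
f^{(n+1)}(0)^2>f^{(n)}(0)f^{(n+2)}(0)
\]
for all large $n\in S$. Such an inequality was anticipated in \cite[\S5.3]{FR}.

We do not treat infinite order, and we do not claim that \eqref{dip} is necessary for a cosine limit if the restrictions \eqref{sizes} are dropped.

\section{The modulus has ridges and valleys}\label{ridges}

\subsection{Rescaling}
We use the following facts about subharmonic functions; see \cite[Theorems~3.2.12--13]{Ho} for those on convergence. A sequence that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $\Lloc$. If $u_k\to u$ in $\Lloc$, then the Riesz measures converge weakly, and
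\[
\limsup\max_K(u_k-\varphi)\le\max_K(u-\varphi)
\]
for compact $K$ and continuous $\varphi$ (Hartogs' lemma). On a segment or circular arc the integrals converge, and $\limsup u_k=u$ almost everywhere. Finally, the value of $u$ at a point is its upper limit along any segment ending there, even if a null subset of the segment is discarded.

Let $p\ge0$ be the least integer for which $f=e^{-az^m}f_1$, where $m=2p+2$, $a\ge0$, and $f_1$ has genus less than $m$. Then $2p\le\rho\le2p+2$. Put
\[
u_R(z)=\frac{\log|f(Rz)|}{V(R)}.
\]
A \emph{limit function} is an $\Lloc$ limit of $u_R$ along a sequence $R\to\infty$. In Sections~\ref{ridges}--\ref{mainproof} almost all zeros are assumed to be near the axis.

\begin{lemma}\label{growth}
For large $r$ and all $\lambda\ge1$ we have $V(r)\gg r^{2p}$ and $V(\lambda r)\ll\lambda^mV(r)$. Every limit function $u$ is harmonic off the real axis, and in the upper half-plane
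\begin{equation}\label{pick}
u_x-iu_y=-z^{2p}\psi(z),\qquad \Im\psi\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
After dividing by a monomial we may assume $f(0)=1$. Write $f=e^Q\prod E(z/z_k)$, where $E$ is the Weierstrass factor of genus $m-1$, $Q=-az^m+\cdots$, and $z_k=r_ke^{i\theta_k}$. For any positive nonincreasing weight $w$, partial summation gives
\begin{equation}\label{weights}
\sum w(r_k)|\sin\theta_k|\le\ve\sum w(r_k)+O_\ve(w(r_1)).
\end{equation}
The mean of $\bigl|\log|f|\bigr|$ on $|z|=r$ is at most $2V(r)$, so the Fourier coefficients of $\log|f(re^{i\theta})|$ are $O(V(r))$. The coefficient of $\cos m\theta$ is
\[
-ar^m-\frac1m\sum\min(r/r_k,r_k/r)^m\cos m\theta_k .
\]
Now $\cos m\theta_k=1+O(|\sin\theta_k|)$, and Jensen's formula gives
\[
\sum_{r_k\le r}\bigl(1-(r_k/r)^m\bigr)\le m\sum_{r_k\le r}\log(r/r_k)\le mV(r).
\]
With \eqref{weights} we obtain
\begin{equation}\label{outer}
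ar^m+\sum\min(1,r/r_k)^m\ll V(r).
\end{equation}

Write $\log|f(rz)|=\Re P_r(z)+s_r(z)$, where $P_r(0)=0$, $\deg P_r<m$, and
\[
s_r(z)=-a\Re(rz)^m+\sum_{r_k\le r}\log|1-rz/z_k|+\sum_{r_k>r}\log|E(rz/z_k)| .
\]
By \eqref{outer} and Jensen's formula, $s_r(z)\le CV(r)(1+|z|)^m$. As $s_r(0)=0$, the mean of $|s_r|$ on the unit circle is $O(V(r))$. The same is then true of $|\Re P_r|$, so the coefficients of $P_r$ are $O(V(r))$. This proves $V(\lambda r)\ll\lambda^mV(r)$. Since $n(r)\ll V(r)$, the Riesz measure of a limit function lies on the real axis.

Suppose $p\ge1$ and $\sum r_k^{-2p}<\infty$. Then $f$ is the exponential of a polynomial times a product whose logarithmic maximum modulus is $o(r^{2p})$. By the minimality of $p$, the polynomial has degree at least $2p$, and $u$ is one of $-\Re z^m$, $\pm\Re z^{2p+1}$, $\Re z^{2p}$. The lemma holds in each case.

In all other cases we claim that
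\begin{equation}\label{inner}
\sum_{r_k\le r}(r/r_k)^{2p}\ll V(r),\qquad r^{2p}=o(V(r)).
\end{equation}
For $p=0$ this is already known. For $p\ge1$ the coefficient of $\cos2p\theta$ is
\[
O(r^{2p})+\frac1{2p}\sum_{r_k\le r}\bigl((r/r_k)^{2p}-(r_k/r)^{2p}\bigr)\cos2p\theta_k ,
\]
and \eqref{inner} follows from \eqref{weights}, \eqref{outer} and the divergence of $\sum r_k^{-2p}$.

Put $b_k=z_k/R$. Locally uniformly in the upper half-plane,
\[
z^{-2p}\frac{Rf'(Rz)}{f(Rz)}=-amR^mz+\beta_R+O(R^{2p})+\sum b_k^{-2p}\Bigl(\frac1{z-b_k}+\frac1{b_k}\Bigr),
\]
with $\beta_R$ real. The constants $b_k^{-2p-1}$ with $|b_k|\le1$ have a real sum, so we absorb them into $\beta_R$. Now move each $b_k$ to the nearer of $\pm|b_k|$. In $L^1$ of a compact subset of the half-plane, this changes its term by
\[
O\bigl(|\sin\theta_k|\,|b_k|^{-2p}\min(1,|b_k|^{-2})\bigr).
\]
By \eqref{weights}--\eqref{inner} the total change is $o(V(R))$. After the move every term has nonpositive imaginary part. Dividing by $V(R)$ and passing to the limit gives \eqref{pick}.
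\end{proof}

It follows that every sequence $R\to\infty$ has a subsequence defining a limit function $u$, and that
\[
b(r):=\max_{|z|=r}u=\lim V(rR)/V(R)>0,\qquad b(1)=1 .
\]
The set of limit functions is compact, and it is invariant under $u\mapsto u(rz)/b(r)$. Since the Riesz measure lies on the axis, monotone convergence in the Riesz representation shows that $u$ is continuous on circles about $0$, with $-\infty$ allowed as a value.

\subsection{One saddle point on each ridge}\label{saddles}
Put $z=e^t$, $t=\tau+i\theta$, and $U(t)=u(e^t)$. In the strip $0<\theta<\pi$ we have $U=\Re H$, where $H'(t)=-z^{2p+1}\psi(z)$. If $u$ is not radial, then $\psi$ has no zeros, and we set
\[
\Theta=(2p+1)\theta+\arg\psi,\qquad 0\le\arg\psi\le\pi .
\]
Thus $H'=-|H'|e^{i\Theta}$ and $\partial_\theta U=|H'|\sin\Theta$.

\begin{lemma}\label{upward}
If $u$ is not radial, then $\partial_\theta\Theta=\Re(H''/H')>0$ wherever $\sin\Theta=0$.
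\end{lemma}

\begin{proof}
We have $H''/H'=2p+1+z\psi'/\psi$. At such a point the Schwarz--Pick lemma gives
\[
\Bigl|\frac{z\psi'}{\psi}\Bigr|\le\frac{\sin\arg\psi}{\sin\theta}=\frac{|\sin(2p+1)\theta|}{\sin\theta}.
\]
This is less than $2p+1$ if $p\ge1$. If $p=0$, the assertion can fail only when $z\psi'/\psi=-1$. Then $\psi$ has the same value and derivative as an automorphism $-c/z$ of the half-plane. So $\psi=-c/z$, and $u$ is radial.
\end{proof}

For the rest of this subsection assume \eqref{dip}. By Hartogs' lemma,
\[
u(x)\le\max_{|\theta|\le\pi/(\rho+1)}u(xe^{i\theta})-c\,b(|x|)
\]
for almost every real $x$. The right side is upper semicontinuous, so this holds for every $x\ne0$. Hence, on each vertical line, $U$ increases somewhere in $0<\theta<\pi/(2p+1)$. Since $0<\Theta<2\pi$ there, $\Theta$ takes a value less than $\pi$. Similarly, it takes a value greater than $(2p+1)\pi$.

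By Lemma~\ref{upward}, $\Theta$ therefore takes each of the values $\pi,2\pi,\dots,(2p+1)\pi$ exactly once on each vertical line. The level sets are analytic graphs over the $\tau$-axis. We call $\Theta=(2j+1)\pi$ the $j$th \emph{ridge}, $0\le j\le p$, and we call the graphs between the ridges \emph{valleys}. On a vertical line, $U$ rises strictly from the bottom edge to the first ridge, falls to the first valley, and so on, finally falling to the top edge. On a valley $H'<0$. On a ridge $H'>0$ and $\Re H''>0$.

\begin{lemma}\label{path}
For each $\sigma>0$ the $j$th ridge has exactly one point $t_j(\sigma)$ at which $H'=\sigma$. Put
\[
v_j(\sigma)=U(t_j)-\sigma\Re t_j,\qquad v=\max_jv_j,\qquad \zeta_j(\sigma)=\sigma e^{-t_j}.
\]
There is a path $\gamma$ from the bottom edge of the strip to the top, containing a vertical segment about each $t_j$, on which $U-\sigma\tau<v(\sigma)$ except possibly at the $t_j$.

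For $1\le\sigma\le2$ the $\zeta_j$ lie in a compact subset of the lower half-plane independent of $u$. Also $b(\lambda)\ge\lambda^c$ for $\lambda\ge1$, with $c>0$ independent of $u$.
\end{lemma}

\begin{proof}
Along a ridge $dU/d\tau=H'$ and $dH'/d\tau=|H''|^2/\Re H''>0$. By Lemma~\ref{upward}, the ridge points with $\tau=0$ depend continuously on $u$. By compactness they stay away from the edges, and $H'\asymp1$ at these points. Invariance under scaling shows that the whole of each ridge stays away from the edges, and that $H'\asymp b(e^\tau)$ along it.

The maximum $b(e^\tau)$ is attained on a ridge, so $\frac d{d\tau}\log b(e^\tau)\asymp1$ almost everywhere. Hence $H'$ increases from $0$ to $\infty$ along each ridge, and the uniform statements follow.

For $\gamma$, take the vertical segments through the $t_j$, each running between the adjacent valleys or edges, and join them along the valleys. On a valley $U-\sigma\tau$ is monotone, so each joining piece has its maximum at an endpoint.
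\end{proof}

The functions $v_j$ are real analytic, with $v_j'=-\Re t_j$. Call $\sigma$ \emph{tied} if
\[
v_i(\sigma)=v_j(\sigma)=v(\sigma)\quad\text{and}\quad\Re\zeta_i(\sigma)=\Re\zeta_j(\sigma)
\]
for some $i\ne j$. In that case $|\zeta_i|\ne|\zeta_j|$, so $\sigma$ is a simple zero of $v_i-v_j$.

\begin{lemma}\label{ties}
Each compact subset of $(0,\infty)$ contains only finitely many tied points. There are none if $p\le1$ or if the zeros are regular. In the regular case $u=\Re(\alpha z^\rho)$ in the upper half-plane.
\end{lemma}

\begin{proof}
The first assertion follows from analyticity. If $p=0$ there is nothing to tie. If $p=1$, the ridges lie in $\theta\le\pi/3$ and $\theta\ge2\pi/3$, so $\Re\zeta_0>0>\Re\zeta_1$.

For regular zeros we have $b(r)\asymp r^\rho$ for all $r>0$. Thus $u(0)=0$, and the Riesz measure of $u$ is homogeneous of degree $\rho$. So $h=\lambda^{-\rho}u(\lambda z)-u(z)$ is harmonic in $\C$, and the mean of $|h|$ on $|z|=r$ is $O(r^\rho)$ for all $r>0$. Hence $h$ is homogeneous of degree $\rho$, and $\lambda^{-k\rho}u(\lambda^kz)=u+kh$. The left side is bounded above on the unit circle uniformly in $k$, which forces $h=0$. Therefore $u=\Re(\alpha z^\rho)$ in the upper half-plane, and all the $\zeta_j(\sigma)$ have the same modulus.
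\end{proof}

\subsection{Proof of Proposition~\ref{check}}
Suppose \eqref{dip} fails, say on the positive axis. Rescaling at the offending points gives a limit function with
\[
\lim u_R(1)=u(1)=\max_{|\theta|\le\pi/(\rho+1)}u(e^{i\theta}).
\]

If $p=0$, then either $u$ is radial or, by Lemma~\ref{upward}, $u(e^{i\theta})$ decreases on all of $[0,\pi]$. So $u(1)=b(1)=1$, which contradicts both (i) and (ii).

Suppose $p\ge1$ and (ii) holds, so that $u(1)\le0$. On the ray $\theta=\pi/(4p+2)\le\pi/(\rho+1)$ we have $\partial_ru=r^{2p}\Im\psi\ge0$. Also $u(0)=\lim_{r\to0}b(r)\ge0$. Hence $\Im\psi$ vanishes on part of the ray, and $\psi$ is a real constant. Then $u=u(0)+\beta\Re z^{2p+1}$. Since $u\le0$ on the real axis, we get $u=0$, contrary to $b(1)=1$.

Under (iii), the Riesz measure $\mu$ satisfies $\mu([1,\lambda])\ge c(\lambda-1)$, so $\int(x-1)^{-2}\,d\mu(x)$ diverges near $x=1$. We have $|e^{i\theta}-x|^2=(1-x)^2+2x(1-\cos\theta)$. The Riesz representation and Fatou's lemma now give $(u(e^{i\theta})-u(1))/\theta^2\to+\infty$ as $\theta\to0$, again a contradiction. \qed

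\section{A few zeros do little harm}\label{few}

Assume \eqref{dip}. Let $u_R\to u$ along a sequence and write $N=V(R)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{A saddle point cannot be cancelled for long}
Fix $\sigma>0$ and $j$, and let $t_*=t_j(\sigma)$. Choose $\ell$ so small that the disc $|t-t_*|\le2\ell$ lies in the open strip and has $\Re H''\ge c$, and that $L_j=[t_*-i\ell,t_*+i\ell]$ lies on $\gamma$. The function $t_j(s)$ extends analytically to complex $s$ near $\sigma$. Put
\[
\phi_{j,N}(s)=\int_{L_j}f(Re^t)e^{-Nst}\,dt,\qquad \Lambda_j(s)=H(t_j(s))-s\,t_j(s).
\]
Then $\Lambda_j'=-t_j$, and $\Re\Lambda_j=v_j$ for real $s$.

\begin{lemma}\label{transform}
In some disc about $\sigma$ we have $N^{-1}\log|\phi_{j,N}|\to\Re\Lambda_j$ in $\Lloc$. If all zeros of $f$ are near the axis, then $\phi_{j,N}$ has no zeros in this disc for large $N$.
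\end{lemma}

\begin{proof}
Replace $L_j$ by its translate centered at $t_j(s)$, together with two short connecting segments. If $s$ is close to $\sigma$, then $\Re(H-st)\le\Re\Lambda_j(s)$ on the new path. By Hartogs' lemma,
\[
N^{-1}\log|\phi_{j,N}|\le\Re\Lambda_j+o(1)
\]
uniformly in a disc. If the first assertion fails, then by the maximum principle some subsequence has a limit, possibly $-\infty$, which is less than $v_j(\sigma)$ at $\sigma$. Along that subsequence put
\[
G(y)=f(Re^{t_*+iy})e^{-N\sigma(t_*+iy)-Nv_j(\sigma)},\qquad
\widehat G(\xi)=\int_{-\ell}^{\ell}G(y)e^{-iN\xi y}\,dy .
\]
We have $|\widehat G(\xi)|=|\phi_{j,N}(\sigma+\xi)|e^{N\xi\Re t_*-Nv_j(\sigma)}$. So Hartogs' lemma gives $\eta>0$ such that $|\widehat G(\xi)|\le e^{-cN}$ for $|\xi|\le\eta$.

For $|\xi|>\eta$, move $L_j$ horizontally by $h\operatorname{sgn}\xi$, where $h>0$ is small and fixed. As $t_*$ is a critical point and $\Re H''\ge c$, we have $|G|\le e^{N(Ch^2+o(1))}$ on the new segment, while $|G|\le e^{-cN}$ on the connecting segments. Taking $Ch\le\eta/4$, we obtain
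\[
|\widehat G(\xi)|\ll e^{-Nh|\xi|/2}+e^{-cN}/|\xi| .
\]
Plancherel's theorem now gives $\int_{-\ell}^\ell|G|^2\le e^{-cN}$ for large $N$. By Jensen's inequality, the mean of $N^{-1}\log|G|$ over any fixed interval $[-\delta,\delta]$ is at most $-c/2+o(1)$. But this mean tends to that of $U(t_*+iy)-U(t_*)$, which is $O(\delta^2)$. For small $\delta$ this is a contradiction.

If all zeros are near the axis, then $f(Re^t)=\omega_Ne^{NH_N(t)}$ near $L_j$, with $|\omega_N|=1$ and $H_N\to H$ uniformly. Move the segment to the critical point $t_N(s)$ of $H_N-st$. Laplace's method gives
\[
|\phi_{j,N}(s)|\sim\bigl|2\pi/NH_N''(t_N)\bigr|^{1/2}e^{N\Re(H_N(t_N)-st_N)}
\]
uniformly for $s$ near $\sigma$. This proves the second assertion.
\end{proof}

\subsection{Most integers are far from the zeros}

\begin{lemma}\label{ratio}
Let $\phi_N$ and $\Lambda$ be analytic in $|s-\sigma|<4\eta$, and suppose $N^{-1}\log|\phi_N|\to\Re\Lambda$ in $\Lloc$. Then there is a set $\mathcal E_N$ of $o(N)$ integers, empty if $\phi_N$ has no zeros, such that the following hold uniformly for integers $n\notin\mathcal E_N$ with $|n/N-\sigma|\le\eta$:
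\begin{align}
N^{-1}\log|\phi_N(n/N)|&=\Re\Lambda(n/N)+o(1),\label{size}\\
\phi_N((n+k)/N)/\phi_N(n/N)&=e^{k\Lambda'(n/N)}+o(1)&&(k\text{ fixed}),\label{rat}\\
|\phi_N((n+k)/N)/\phi_N(n/N)|&\le C^k(k+2)^{k/2}&&(0\le k\le\eta N).\label{dom}
\end{align}
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_q$ be the zeros in $|s-\sigma|\le3\eta$. Since the limit is harmonic, $q=o(N)$. Write $\phi_N=e^{N\Lambda_N}\prod(s-s_i)$. Then $\Re\Lambda_N\to\Re\Lambda$ in $L^1$ of this disc, so $\Re\Lambda_N\to\Re\Lambda$ and $\Lambda_N'\to\Lambda'$ uniformly for $|s-\sigma|\le2\eta$. It remains to control the product.

Put $\ve=\sqrt{(q+1)/N}$ and $T(x)=\sum(x-Ns_i)^{-1}$. Let $\mathcal E_N$ consist of the integers $n$ such that either some closed disc of center $n$ and radius $y\ge0$ contains more than $\ve y$ of the points $Ns_i$, or $|T(n)|>\ve$.

An integer of the first kind is the center of an interval of length $2i/\ve$, $i\ge1$, containing the real parts of at least $i$ of these points. By Vitali's covering lemma there are $O(q/\ve)$ such integers. For any other $n$, the $i$th nearest point is at distance at least $i/\ve$, so $T$ varies by $O(\ve^2)$ on $[n,n+1]$. On the real axis $\Im T$ has $L^1$ norm at most $\pi q$, and $\Re T$ is the Hilbert transform of a measure of mass $O(q)$. By Kolmogorov's weak type inequality, the set where $|T|>\ve/2$ has measure $O(q/\ve)$. Thus $\mathcal E_N$ has $O(q/\ve)=o(N)$ elements.

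Let $n\notin\mathcal E_N$, and number the zeros by their distance from $n/N$. For $q\ge1$,
\[
q\log(q/eN)\le\sum\log|n/N-s_i|\le q\log4\eta,
\]
which gives \eqref{size}. The product contributes $\prod(1+w_i)$ to the ratio, where $w_i=k/(n-Ns_i)$. Here $|w_i|\le\ve k/i$ and $|\sum w_i|\le\ve k$, and \eqref{rat} follows. Finally, $\log|1+w|\le\Re w+C\min(|w|,|w|^2)$ for all $w$. Hence $\log\prod|1+w_i|\le C\ve k\log(k+2)$, which gives \eqref{dom}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{High derivatives are sums of exponentials}
We keep the notation of Section~\ref{few}.

\begin{proposition}\label{sum}
Let $J\subset(0,\infty)$ be compact. There are sets $\mathcal E_N$ of $o(N)$ integers with the following property. Any sequence of integers $n\notin\mathcal E_N$ with $n/N\in J$ has a subsequence along which $n/N\to s$ and, for suitable $A_N>0$,
\begin{equation}\label{gsum}
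A_Nf^{(n)}(Rz/N)\to g(z)=\sum_{j=0}^p\bigl(\alpha_je^{\zeta_j(s)z}+\overline{\alpha_j}\,e^{\overline{\zeta_j(s)}z}\bigr)
\end{equation}
locally uniformly. The $\alpha_j$ are not all zero, and $\alpha_j=0$ unless $v_j(s)=v(s)$. If all zeros are near the axis, then $\mathcal E_N$ is empty for large $N$.
\end{proposition}

\begin{proof}
By compactness we may take $J=[\sigma-\eta,\sigma+\eta]$, with $\eta$ as small as we like. Write $f=\sum a_kz^k$. Since $f$ is real, Cauchy's formula on the path of Lemma~\ref{path} and its mirror image gives
\[
a_kR^k=\frac1\pi\Im\int_\gamma f(Re^t)e^{-kt}\,dt
=\frac1\pi\Im\sum_{j=0}^p\phi_{j,N}(k/N)+O\bigl(e^{N(v(\sigma)-c)}\bigr)
\]
for $|k/N-\sigma|\le2\eta$. Here we applied Hartogs' lemma to the part of $\gamma$ outside the $L_j$, and $c$ does not depend on $\eta$ once $\eta$ is small.

By Lemma~\ref{transform}, Lemma~\ref{ratio} applies to each $\phi_{j,N}$. Let $\mathcal E_N$ be the union of the exceptional sets. For $n\notin\mathcal E_N$ put $\Phi=\max_j|\phi_{j,N}(n/N)|$. By \eqref{size}, $\Phi\ge e^{N(v(\sigma)-c/2)}$ if $\eta$ is small. Pass to a subsequence on which $n/N\to s$ and $\phi_{j,N}(n/N)/\Phi\to2\pi i\alpha_j$. These $\alpha_j$ have the stated properties, again by \eqref{size}. Now
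\[
\frac{R^n}{n!\,\Phi}f^{(n)}(Rz/N)=\sum_{k\ge0}\binom{n+k}{k}\Bigl(\frac zN\Bigr)^k\frac{a_{n+k}R^{n+k}}{\Phi}.
\]
By \eqref{rat}, the $k$th term tends to the $k$th term in the Taylor series of $g$. By \eqref{dom}, the terms with $k\le\eta N$ are dominated by $C^{k+1}(k+2)^{k/2}|z|^k/k!$, which is summable. For the rest we use $|a_{n+k}|R^{n+k}\le e^N$ and $\binom{n+k}k\le2^{n+k}$. Their sum is at most $e^{CN}(2|z|/N)^{\eta N}$, which tends to zero.
\end{proof}

\subsection{One pair of exponentials wins}\label{mainproof}
Suppose $s$ in \eqref{gsum} is not tied. Among the $j$ with $\alpha_j\ne0$, exactly one has the largest $\Re\zeta_j$. For this $j$ write $\zeta_j=\beta-i\omega$, with $\omega>0$, and put $d=\arg\alpha_j+2\pi k$. Then
\begin{equation}\label{wins}
\frac{e^{-\beta(z+d)/\omega}}{2|\alpha_j|}\,g\Bigl(\frac{z+d}{\omega}\Bigr)\to\cos z\qquad(k\to+\infty)
\end{equation}
locally uniformly. If $p=0$ the two sides are equal, and we take $|d|\le\pi$.

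In terms of $f^{(n)}$, this corresponds to $B=-\beta/\omega$, $C=R/(N\omega)$ and $D=dC$. For $N\le n\le2N$, Lemma~\ref{path} shows that $R_n\asymp R$, and that
\begin{equation}\label{admissible}
|B|\le K,\qquad K^{-1}\le Cn/R_n\le K
\end{equation}
for large $N$, with $K$ depending only on $f$.

Given $\ve>0$, call $n$ \emph{bad} if there are no real $A,B,C,D$ satisfying \eqref{admissible} and $|D|\le X_nC$ for which
\[
|Ae^{Bz}f^{(n)}(Cz+D)-\cos z|<\ve\qquad(|z|\le1/\ve).
\]
When $p=0$, use $4$ in place of $X_n$. Fix $k$ large enough in \eqref{wins}. We see that a sequence as in \eqref{gsum}, with $N\le n\le2N$ and $s$ not tied, contains only finitely many bad integers.

Suppose the bad integers have positive upper density. Then for some $c>0$ there is a sequence $N\to\infty$ such that $[N,2N]$ contains at least $cN$ of them. Choose $R$ with $V(R)=N$, and pass to a limit function. By Lemma~\ref{ties}, there is a compact set $J$ without tied points, obtained from $[1,2]$ by removing finitely many intervals of total length less than $c/2$. For large $N$ some bad $n\notin\mathcal E_N$ has $n/N\in J$. Proposition~\ref{sum} now gives a contradiction.

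Thus the bad integers have density zero for each $\ve$. Letting $\ve\to0$ slowly produces $S$. Part (a) follows because $p=0$ when $\rho<2$.

Under the hypotheses of (b) there are no tied points, and $\mathcal E_N$ is empty. If infinitely many $n$ were bad, taking $N=n$ would give the same contradiction. This proves the theorem. \qed

\medskip
For Corollary~\ref{FRcor}, the zeros are regular and $p=0$. Lemma~\ref{ties} and the convergence of Riesz measures give $u=\beta x+\omega|y|$, where $\omega=\pi\kappa\lim R/N$. Hence $\zeta_0=\beta-i\omega$, and $R/(N\omega)\to1/(\pi\kappa)$. So the argument goes through with $C=1/(\pi\kappa)$ imposed in the definition of a bad integer. Replacing $z$ by $\pi z$ gives the corollary.

\subsection{What can go wrong}
The first example shows that ``density one'' cannot be improved in Corollary~\ref{FRcor}.

\begin{example}
Let $E$ be any set of positive integers of density zero. Then $\varphi(s)=\prod_{k\in E\cup(E+1)}(1-s^2/k^2)$ has exponential type zero. So does $G(w)=e^{-w}\sum\varphi(n)w^n/n!$, since writing $\varphi(s)=\oint e^{s\xi}\beta(\xi)\,d\xi$ over an arbitrarily small circle gives $G(w)=\oint\exp(w(e^\xi-1))\beta(\xi)\,d\xi$. Put
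\[
f(z)=\tfrac12\bigl(e^{iz}G(iz)+e^{-iz}G(-iz)\bigr).
\]
As $G(0)=1$, we have $R^{-1}\log|G(Rz)|\to0$ in $\Lloc$. Hence $R^{-1}\log|f(Rz)|\to|y|$, and Corollary~\ref{FRcor} applies with $\kappa=1/\pi$. But $f^{(n)}(0)=\varphi(n)\cos(n\pi/2)$, so $f^{(n)}$ has a multiple zero at the origin for every $n\in E$. The exceptional set must contain all large elements of $E$.
\end{example}

Next, part (a) fails if the zeros may occupy a fixed sector, or if the order is slightly larger than~2.

\begin{example}
For $0<\delta_1<\delta_2<\delta<\pi/2$, the function $\sum_{j=1,2}e^{z\cos\delta_j}\cos(z\sin\delta_j)$ dips at the axis, and its large zeros lie within angle $\delta$ of the axis. Every derivative is a sum of the same four exponentials with coefficients of modulus $\frac12$. So \eqref{sizes} and \eqref{limit} hold along no subsequence with $D_n/C_n$ bounded.

For $2<\rho<4$, take the even canonical product with zeros $\pm k^{1/\rho}$. Theorem~\ref{main} applies for all $n$. Each limit \eqref{gsum} is even or odd, so $|\alpha_0|=|\alpha_1|$. Again $D_n/C_n$ cannot stay bounded along any subsequence.
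\end{example}

One would like (b) to hold for real zeros in every order, without regularity. It does not, because ties really occur.

\begin{example}\label{tied}
Let $p$ be large, $\rho=2p+\frac54$, and $\ve=\rho^{-1/2}$. For bounded real parameters $\beta,d$ put
\[
h(\xi)=-ie^\xi\bigl(1+\ve\chi(\xi)\bigr),\qquad\chi(\xi)=(\beta+id)e^{i\xi}-e^{2i\xi}.
\]
Define $u(z)=\Re h(\rho\log z)$ in the upper half-plane, and extend it by symmetry. Its normal derivatives show that $u$ is subharmonic, with Riesz density $\asymp|x|^{\rho-1}$ on the axis. Also $u(\lambda z)=\lambda^\rho u(z)$ for $\lambda=e^{2\pi/\rho}$.

For $\sigma=\rho$ the saddle points are $t_j=\xi_j/\rho$, where $h'(\xi_j)=1$. With $a_j=\frac\pi2+2\pi j$ and $y_j=e^{-a_j}$, we have $\xi_j=ia_j-\ve(\chi+\chi')(ia_j)+O(\ve^2)$. Thus, uniformly in $j$,
\[
v_j=1+\ve(\beta y_j-y_j^2)+O(\ve^2),\qquad \Re\xi_j=-\ve(\beta y_j-y_j^2-dy_j)+O(\ve^2).
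\]
The equation $\Re\zeta_0=\Re\zeta_1$ reads
\[
\Re(\xi_0-\xi_1)=\rho\log\frac{\cos(\Im\xi_0/\rho)}{\cos(\Im\xi_1/\rho)},
\]
and the right side is $O(\ve^2)$. This equation and $v_0=v_1$ therefore take the form $\beta=y_0+y_1+O(\ve)$, $d=O(\ve)$, with errors continuous in $(\beta,d)$. They have a solution by Brouwer's theorem. For $j\ge2$ we have $y_j(y_0+y_1)\le y_2(y_0+y_1)<y_0y_1$, so $v_j<v_0$. Thus $\sigma$ is tied.

Let $f$ be the canonical product with real zeros whose counting functions differ by at most $1$ from those of the Riesz measure of $u$. Then $V(r)\ll r^\rho$, and (iii) of Proposition~\ref{check} holds. Along $R=\lambda^k$, any limit of $R^{-\rho}\log|f(Rz)|$ differs from $u$ by a harmonic function whose absolute means are $O(r^\rho)$ for all $r>0$. As $\rho$ is not an integer, the difference is zero. So a positive multiple of $u$ is a limit function of $f$, and it has a tied point.

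At that point $v_0-v_1$ changes sign. By \eqref{size} and \eqref{rat}, which now hold without exceptions, we can choose $n$ with $n/N$ tending to the tied point and $|\phi_{0,N}(n/N)|\asymp|\phi_{1,N}(n/N)|$. The limit \eqref{gsum} is then a real exponential times a sum $g_0$ of two nonzero sinusoids of different frequencies. Let $X_n$ grow so slowly that, after division by this exponential, the convergence is uniform on $|z|\le X_n^2$. Every limit of real translates of $g_0$ contains both frequencies. Hence \eqref{sizes} and \eqref{limit} cannot hold along these $n$.
\end{example}

This example does not decide whether, for real zeros and \eqref{dip}, every $n$ could be included by asking only that $D_n$ be bounded. We leave that question open.

Finally, some hypothesis such as \eqref{dip} is needed even for real zeros of linear density.

\begin{example}\label{maximal}
Let $\ve_j=j^{-1/3}$. Let $f$ be the canonical product over the nonzero integers, omitting those in $[2^j,2^j(1+\ve_j)]$ and $[-2^j(1+2\ve_j),-2^j]$ for $j\ge27$. Then $f$ has order~1 and $n_\pm(r)\sim r$. Put $r=2^j(1+\ve_j/2)$. We have
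\[
\frac{f'}f(r)=\sum_{|z_k|\le2r}\frac1{z_k}+O(\log j)\asymp j^{2/3},
\]
and $(f'/f)'(z)\ll j^{1/3}/r$ for $|z-r|\le\ve_jr/8$.

Let $n=\lfloor rf'(r)/f(r)\rfloor$. For real $|x|\le j$ put $\varrho=r-x$ and
\[
\Lambda(\theta)=\log\bigl(f(x+\varrho e^{i\theta})/f(r)\bigr)-in\theta .
\]
Then $\Lambda'(0)=o(\sqrt n)$, and $\Lambda''(\theta)\sim-n$ uniformly for $|\theta|\le n^{-1/3}$. Since the zeros are real, $\Re\Lambda$ is a concave function of $\cos\theta$. Hence $\Re\Lambda\le-(1+o(1))n(1-\cos\theta)$ on the whole circle. Cauchy's formula and Laplace's method give
\[
f^{(n)}(x)\sim\frac{n!\,f(r)}{\varrho^n\sqrt{2\pi n}}
\]
uniformly in $x$. So $f^{(n)}$ has no zero in $[-j,j]$ for large $j$, and the conclusion of \cite[Theorem~2.4.1]{FR} fails for this function of maximal type.
\end{example}

\end{document}
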